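# A short proof that recognizing unit multiple intervals is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a unit $d$-interval graph, every vertex is represented by $d$ disjoint intervals of length one, and two vertices are adjacent exactly when they have intersecting intervals. Ardévol Martínez, Rizzi, Sikora and Vialette proved that recognizing unit 2-interval graphs is NP-complete, even for maximum degree 7, and deduced NP-completeness for every $d\ge 2$.

We give a short proof by a single reduction from Satisfiability, which treats all $d\ge2$ at once. One direction follows an Euler tour and the other counts endpoints. The proof lowers the degree bound to 5 for $d=2$. It also shows that recognition is NP-complete for depth 3 unit $d$-interval graphs, and for $(x,\dots,x)$ $d$-interval graphs whenever $x\ge 3$.

## 1 Introduction

*Interval graphs*, the intersection graphs of intervals of the real line, are a basic model for conflicts between tasks, and they can be recognized in linear time [4]. Allowing a task to consist of $d$ separate pieces leads to *$d$-interval graphs* [7, 12]. Requiring all pieces to have the same duration leads to *unit $d$-interval graphs*.

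Recognition becomes harder as soon as $d\ge2$. West and Shmoys [14] proved it NP-complete for $d$-interval graphs, and Gambette and Vialette [5] did so for balanced 2-interval graphs. Jiang [10] proved hardness for unit $d$-track interval graphs and gave a linear-time algorithm for unit $d$-interval graphs of depth 2. His question about unit $d$-interval graphs in general was answered by Ardévol Martínez, Rizzi, Sikora and Vialette [1]. Their main theorem states that recognizing unit 2-interval graphs is NP-complete, even for graphs of degree at most 7.

The proof in [1] is the only one we know of. It reduces a bounded-occurrence version of Satisfiability to a colored problem, in which some vertices are allowed just one interval. That reduction is verified by a case analysis of the ways to split the vertices of the gadgets without creating a claw, a net or a long induced cycle. A second reduction removes the colors, and a third increases $d$. The colored problem has since been used to prove hardness results for vertex splitting [9].

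We replace these steps by one direct reduction. It needs no colors, splits or forbidden-subgraph characterization, and we never classify the representations of a gadget. Each clause becomes a bipartite graph that cannot be represented if all its literal vertices lose an interval. Each variable becomes a chain of triangles, which takes an interval either from all its positive occurrences or from all its negative ones.

Several ingredients come from earlier work. From [1] we take the idea that a false literal is a vertex that has used up an interval outside its clause. Our Claim 5 is a variant of their black vertex gadget, a triangle in which two vertices have $2d-1$ pendant neighbors each, so that the third loses an interval. We load only one vertex of the triangle, which leaves a choice between the other two. Our clause gadget rests on the obstruction behind the Griggs–West lower bound for regular triangle-free graphs [7], and tight bipartite gadgets already appear in [14]. Laying out intervals along an Euler tour is a classical way to bound the interval number in terms of the degree (see [7, 13]).

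**Structure of the paper.** Section 2 fixes the terminology. Section 3.1 proves the main theorem, and Section 3.2 derives its consequences. Section 4 lists some remaining questions.

## 2 Definitions

Graphs are finite and simple, and intervals are closed unless stated otherwise. A *unit $d$-interval representation* of a graph assigns to each vertex $d$ pairwise disjoint intervals of length 1, so that two distinct vertices are adjacent if and only if an interval of one intersects an interval of the other. Its *depth* is the largest number of intervals containing a common point. A *depth $r$ unit $d$-interval graph* is a graph with such a representation of depth at most $r$. An *$(x,\dots,x)$ $d$-interval representation* is defined in the same way, with open intervals of length $x$ and integer endpoints.

For fixed $d$, we consider the following problem.

> **Unit $d$-Interval Recognition**
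> **Input:** A graph $G=(V,E)$.
> **Task:** Determine if a unit $d$-interval representation of $G$ exists.

Given a representation, we say that an interval *meets* a vertex $w$ if it intersects an interval of $w$. We say that $w$ *covers* a point if one of its intervals contains that point. When two unit intervals intersect, each contains an endpoint of the other. This gives our counting tool.

**Observation 1.** *Take $k$ intervals of a unit $d$-interval representation, and an independent set $N$ of vertices, each met by one of these intervals. Then every vertex of $N$ covers one of their $2k$ endpoints, and no two vertices of $N$ cover the same one. In particular, $|N|\le 2k$.*

## 3 Hardness of recognizing unit multiple interval graphs

### 3.1 Hardness of Unit $d$-Interval Recognition

We reduce from the following standard form of Satisfiability.

**Lemma 2.** *Satisfiability is NP-complete for CNF formulas in which every clause consists of four literals on distinct variables, and every variable occurs with both signs.*

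*Proof.* Take an instance of 3-SAT [6], and remove repeated literals and tautological clauses. While some clause $C$ has fewer than four literals, replace it by $C\vee z$ and $C\vee\bar z$, where $z$ is a new variable. Then, while some variable occurs with only one sign, delete the clauses containing it. These steps preserve satisfiability and increase the size by at most a constant factor. ∎

**Theorem 3.** *For every $d\ge 2$, Unit $d$-Interval Recognition is NP-complete, even for graphs of degree at most $2d+1$. In particular, Unit 2-Interval Recognition is NP-complete for graphs of degree at most 5.*

**Construction.** Let $\Psi$ be a formula as in Lemma 2. We build a graph $G_\Psi$ from vertex-disjoint gadgets, which we then connect by triangles.

1. The *gadget of a clause* is the complete bipartite graph with sides $\{a_1,\dots,a_{2d}\}$ and $\{b_1,\dots,b_{2d}\}$, minus the four edges between $\{a_1,a_2\}$ and $\{b_1,b_2\}$. The *literal vertices* $a_1,a_2,b_1,b_2$ stand for the four literals of the clause and have degree $2d-2$ in the gadget. The other vertices are *hubs* and have degree $2d$ in the gadget. Each literal vertex $u$ has an adjacent hub $h(u)$ as its own *partner*: we set $h(a_i)=b_{i+2}$ and $h(b_i)=a_{i+2}$ for $i=1,2$.

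2. The *gadget of a variable* $y$ is a star with $2d-1$ leaves. Its center $s_y$ is also called a hub.

3. For each literal $\ell$, let $\ell^1,\ell^2,\dots$ be the literal vertices that stand for $\ell$, in any order. For each variable $y$, add the edges of the path
$$P_y:\qquad \dots,\ y^2,\ y^1,\ \bar y^1,\ \bar y^2,\ \dots$$
Then complete each edge of $P_y$ to a triangle with a hub, called the *apex* of the triangle, by adding the missing edges of
$$T(y^1)=T(\bar y^1)=\{s_y,\ y^1,\ \bar y^1\},\qquad T(\ell^{i+1})=\{h(\ell^i),\ \ell^i,\ \ell^{i+1}\}\quad(\ell\in\{y,\bar y\}).$$

For fixed $d$, the size of $G_\Psi$ is linear in the number of clauses.

```
  h(u3)   h(u2)     h(u1)      s_y      h(w1)   h(w2)
     \\   /   \\    /   \\    /   \    //   \   //
       u3 ------ u2 ------ u1 ------ w1 ------ w2
```

*Figure 1. The triangles along $P_y$, with $u_i=y^i$ and $w_i=\bar y^i$. The five edges drawn with two strokes lie in five different clause gadgets. The other edges are added in step 3.*

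**Claim 4.** *The graph $G_\Psi$ has maximum degree at most $2d+1$, and every gadget is an induced subgraph. Moreover, for every literal vertex $u$:*

*(a) $u$ is the only vertex of $T(u)$ in the gadget of $u$;*

*(b) the apex of $T(u)$ has $2d-1$ pairwise nonadjacent neighbors outside $T(u)$;*

*(c) no vertex outside $T(u)$ has two neighbors in $T(u)$.*

*Proof.* The apexes and the inner vertices of the paths $P_y$ have degree $2d+1$. The other hubs and the ends of these paths have degree $2d$, and the leaves have degree 1.

The vertices of $P_y$ lie in different gadgets, so every edge added in step 3 joins two different gadgets. Hence the gadgets are induced and (a) holds. For (b), take the leaves of $s_y$, or the neighbors of $h(\ell^i)$ in its gadget other than $\ell^i$.

For (c), let $W_y$ consist of $s_y$, the vertices of $P_y$, and their partners. These sets are pairwise disjoint, and each added edge lies within one of them. As the gadgets are bipartite, every triangle has at least two added edges, and so lies within some $W_y$. In $W_y$, the path $P_y$ is induced and the hubs are pairwise nonadjacent. Each apex is adjacent only to the two ends of its own edge of $P_y$, and each other hub has a single neighbor (Figure 1). So the only triangles of $G_\Psi$ are those of step 3, and no two share an edge. This gives (c). ∎

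In a representation of $G_\Psi$, call a literal vertex of a triangle $T$ *trapped in $T$* if one of its intervals meets the apex of $T$ and meets no vertex outside $T$.

**Claim 5.** *In every unit $d$-interval representation of $G_\Psi$, each triangle $T$ has a literal vertex that is trapped in $T$.*

*Proof.* Let $T=\{c,u,v\}$, with apex $c$. By Observation 1, the neighbors of $c$ given by Claim 4(b) cover at least $2d-1$ of the $2d$ endpoints of the intervals of $c$. By Claim 4(c), neither $u$ nor $v$ covers any of these. So both cover the one remaining endpoint $p$. Let $I$ be the interval of $c$ with endpoint $p$. Its other endpoint is covered by a vertex outside $T$.

The point $p$ lies in $I$, in an interval of $u$, and in an interval of $v$. Order these three intervals by left endpoint, breaking ties arbitrarily. The middle one, $M$, is contained in the union of the other two. A vertex outside $T$ met by $M$ would therefore have two neighbors in $T$, which Claim 4(c) excludes. In particular $M\ne I$. Thus $M$ belongs to $u$ or $v$, and that vertex is trapped in $T$. ∎

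We now prove the two directions of the reduction.

**Lemma 6.** *If $\Psi$ is satisfiable, then $G_\Psi$ has a unit $d$-interval representation of depth at most 3.*

*Proof.* Fix a satisfying assignment. Direct each path $P_y$ from the end that stands for the true literal to the end that stands for the false one. Every triangle now consists of its apex and the *tail* and *head* of a directed edge. Call the edge between the apex and the tail the *base* of the triangle. No vertex is a head twice, a tail twice or an apex twice. In particular, the bases are pairwise vertex-disjoint.

Let $H$ be obtained from $G_\Psi$ by deleting, in every triangle, the two edges other than the base. It has two properties.

- *Heads have degree $2d-2$ in $H$, and all vertices have degree at most $2d$.* An inner vertex of $P_y$ has degree $2d+1$ in $G_\Psi$, and loses two edges as a head and one as a tail. The last vertex of $P_y$ has degree $2d$ and loses two edges. The only other vertices of degree $2d+1$ are the apexes, and each loses one edge.

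- *Every component of $H$ contains a vertex of odd degree.* A clause gadget loses only edges of the form $u\,h(u)$. It stays connected, because its hubs induce $K_{2d-2,2d-2}$ and each literal vertex remains adjacent to at least $2d-3\ge1$ of them. If $\ell\in\{y,\bar y\}$ is true, then the edges $s_y\ell^1,\ h(\ell^1)\ell^2,\ h(\ell^2)\ell^3,\dots$ are bases. They connect the gadgets of all clauses containing $\ell$ to $s_y$. Since every clause has a true literal, every component contains a variable gadget, and hence a leaf.

Add to $H$ a new vertex $\omega$ adjacent to all vertices of odd degree. The resulting graph is connected and all its degrees are even, so it has an Euler tour $\omega=v_0,v_1,\dots,v_t=\omega$. Assign intervals as follows:

- for each $i$ with $v_i\neq\omega$, give $J_i=[2i,\,2i+2]$ to $v_i$;
- for each $i$ such that $v_iv_{i+1}$ is a base, give $M_i=[2i+1,\,2i+3]$ to the head of its triangle.

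Distinct intervals $J_i$ and $J_j$ intersect exactly when $|i-j|=1$, and these intersections give the edges of $H$. The interval $M_i$ intersects $J_j$ exactly when $j\in\{i,i+1\}$, and these intersections give the deleted edges. No two intervals $M_i$ intersect, because two bases are never consecutive on the tour. So intersecting intervals always belong to distinct vertices, and they give exactly the edges of $G_\Psi$. No point lies in more than three intervals.

A vertex $v$ of $H$ appears $\lceil \deg_H(v)/2\rceil$ times on the tour. Hence a head receives $(d-1)+1=d$ intervals, and any other vertex receives at most $d$. Add isolated intervals of length 2 until every vertex has $d$, and scale by $1/2$. ∎

**Lemma 7.** *If $G_\Psi$ has a unit $d$-interval representation, then $\Psi$ is satisfiable.*

*Proof.* For each variable $y$, Claim 5 gives a literal $\ell\in\{y,\bar y\}$ such that $\ell^1$ is trapped in $T(\ell^1)$. Choose one such literal and make it false. This defines an assignment.

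We first show, by induction on $i$, that $\ell^i$ is trapped in $T(\ell^i)$ for every false literal $\ell$. Suppose that $u=\ell^i$ is trapped in $T(u)$, and consider the next triangle $T'=T(\ell^{i+1})=\{h(u),u,\ell^{i+1}\}$. If $u$ were also trapped in $T'$, this would be through a second interval, since the first does not meet $h(u)\notin T(u)$. By Claim 4(a), neither interval would meet any of the $2d-3$ neighbors of $u$ in its gadget other than $h(u)$. These neighbors are pairwise nonadjacent, and only $d-2$ intervals of $u$ would be left to meet them, contradicting Observation 1. So, by Claim 5, $\ell^{i+1}$ is trapped in $T'$.

Now suppose that all four literals of some clause are false. Keep only the intervals of the vertices of its gadget, and discard from each literal vertex $u$ one interval through which it is trapped in $T(u)$. By Claim 4(a), a discarded interval meets no other vertex of the gadget, so the remaining intervals still give all the edges of the gadget. Each hub now has $2d$ endpoints and each literal vertex has $2d-2$. Thus every vertex has exactly as many endpoints as it has neighbors in the gadget, and these neighbors are pairwise nonadjacent.

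Let $I$ be a leftmost remaining interval, and let $v$ be its vertex. Every remaining interval that intersects $I$ contains the right endpoint of $I$. So each neighbor of $v$ in the gadget covers a remaining endpoint of $v$ other than the left endpoint of $I$. No two neighbors cover the same one, so $v$ is one endpoint short. This contradiction shows that every clause has a true literal. ∎

*Proof of Theorem 3.* Lemmas 2, 6 and 7 give NP-hardness, and Claim 4 gives the degree bound.

For membership in NP, guess the order, with ties, of the $2d|V|$ endpoints. Check that the intervals of each vertex are disjoint, that the intersections give exactly the edges of the graph, and that no interval properly contains another. This suffices by Roberts' theorem [11] (see also [3]): a finite family of intervals without proper containments has the same intersection graph as some family of unit intervals. ∎

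### 3.2 Consequences and generalizations

The next two corollaries were obtained in [1] for $x\ge 11$ and for $r\ge4$, respectively. The cases $x<11$ and $r=3$ were left open there.

**Corollary 8.** *For all $d\ge2$ and $x\ge3$, it is NP-complete to recognize $(x,\dots,x)$ $d$-interval graphs.*

*Proof.* Two open intervals of length $x$ with integer endpoints intersect exactly when their left endpoints differ by at most $x-1$. In the proof of Lemma 6, use such intervals, starting $J_i$ at $(x-1)i$ and $M_i$ at $(x-1)i+1$. The left endpoint of $M_i$ is at distance $x$, $1$, $x-2$ and $2x-3\ge x$ from those of $J_{i-1}$, $J_i$, $J_{i+1}$ and $J_{i+2}$, respectively. Two intervals of the same kind intersect exactly when their indices are consecutive. So all intersections are as before, and $G_\Psi$ has an $(x,\dots,x)$ representation if $\Psi$ is satisfiable.

Conversely, replacing each $(p,p+x)$ by $[p,p+x-1]$ and scaling turns an $(x,\dots,x)$ representation into a unit one, so Lemma 7 applies. The problem is in NP because, after closing the gaps, all endpoints can be taken in $\{0,\dots,xd|V|\}$. ∎

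**Corollary 9.** *For all $d\ge2$ and $r\ge3$, it is NP-complete to recognize depth $r$ unit $d$-interval graphs.*

*Proof.* Lemma 6 produces depth at most 3, and Lemma 7 makes no assumption on the depth. The depth is the clique number of the intersection graph of the individual intervals, so it can be read from the certificate used for Theorem 3. ∎

**Corollary 10.** *Let $d\ge2$. Under the Exponential Time Hypothesis, Unit $d$-Interval Recognition cannot be solved in time $2^{o(|V|+|E|)}$.*

*Proof.* Under this hypothesis, 3-SAT with $n$ variables and $m$ clauses cannot be solved in time $2^{o(n+m)}$ [8]. Lemma 2 and the construction turn such a formula into a graph with $O(m)$ vertices and edges. ∎

Allowing the intervals of one vertex to overlap defines a larger class of graphs [2]. If endpoints are counted with multiplicity, the proofs of Claim 5 and Lemma 7 make no use of disjointness. Theorem 3 therefore holds for that class as well.

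## 4 Concluding remarks

A single reduction shows that recognizing unit $d$-interval graphs is NP-complete for every $d\ge2$, even for graphs of maximum degree $2d+1$ in which each edge lies in at most one triangle. Together with Jiang's algorithm for depth 2 [10], Corollary 9 places the boundary of tractability between depths 2 and 3.

The reduction does not settle the case of $(2,\dots,2)$ $d$-interval graphs, since the layout of Corollary 8 then leaves no room for the intervals $M_i$. We also do not know an algorithm whose running time matches the lower bound of Corollary 10.
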